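# A short proof of the slow-decay eigenvalue asymptotics for perturbed periodic Dirac systems.

Claude

*Autonomous unpublished manuscript*

**MSC:** 34L20, 34L40, 47E05, 81Q10, 81Q15

**Abstract.** K. M. Schmidt determined the asymptotic number of eigenvalues which a slowly decaying perturbation of angular momentum type produces in a spectral gap of a periodic Dirac system. We give a short proof of his theorem. Up to an absolute constant, the number of eigenvalues is an increment of the difference of two Prüfer angles, and this increment is evaluated by integrating a single inequality. The argument uses no Floquet theory and no partition into subintervals. It also shows that the regularity assumed of the perturbation at $0$ is needed for essential self-adjointness only.

## 1 Introduction.

A decaying perturbation of a periodic Schrödinger operator creates eigenvalues in the spectral gaps, and their number for large coupling has been studied extensively (see [1], [2]). In one dimension, Sobolev [11] found that it obeys a law of Weyl type, written in terms of the quasimomentum of the periodic equation.

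For the Dirac operator the question is raised by radially periodic potentials in $\mathbb R^3$ (cf. [8]). Separation of variables leads to periodic systems on the half-line with the additional term $\sigma_1\kappa/r$, $\kappa\in\mathbb Z\setminus\{0\}$. Here and below

$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

This term is indefinite and singular at $0$. Schmidt [10] proved the analogue of Sobolev's law for a class of perturbations containing it, and the purpose of this note is to prove his result more simply.

Let $m>0$, let $q$ be real-valued and $\alpha$-periodic, and let $h$ be the self-adjoint operator in $L^2(\mathbb R)^2$ given by

$$
\tau=-i\sigma_2\frac{d}{dx}+m\sigma_3+q(x).
$$

Let $l_0\in C(0,\infty)$ be real-valued, with $l_0(\varrho)\to\infty$ as $\varrho\to0$ and $l_0(\varrho)\to0$ as $\varrho\to\infty$. For $c>0$ put

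$$
\tau(c)=\tau+l_0(r/c)\,\sigma_1\qquad(r\in(0,\infty)).
$$

The further hypotheses of [10] are

$$
q\in L^\infty(\mathbb R);\qquad l_0\in AC_{\rm loc}\ \text{near }0,\qquad
\limsup_{\varrho\to0}\frac{|l_0'(\varrho)|}{l_0(\varrho)^2}<\infty. \tag{H}
$$

We take $q$ to be bounded throughout. For $\lambda,l\in\mathbb R$, the quasimomentum $k(\lambda,l)$ is $\alpha$ times the rotation number of the equation $(\tau+l\sigma_1)u=\lambda u$ (see Section 2).

**Theorem 1** (Schmidt [10]). *Suppose that* (H) *is satisfied and that the compact interval $[\lambda_1,\lambda_2]$ does not meet the spectrum of $h$. If $c$ is large enough, then $\tau(c)$ is essentially self-adjoint on $C_0^\infty(0,\infty)^2$. Denoting its closure by $h(c)$, and the number of eigenvalues of $h(c)$ in $[\lambda_1,\lambda_2]$ by $N(c)$, we have*

$$
\lim_{c\to\infty}\frac{N(c)}{c}=\frac1{\alpha\pi}\int_0^\infty\bigl(k(\lambda_2,l_0(\varrho))-k(\lambda_1,l_0(\varrho))\bigr)\,d\varrho .
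$$

*Remarks.*

1. The proof in [10] is the only one known to us in this generality. It first derives the density of states from complex Floquet solutions and a Kepler transformation. It then decouples the operator along a fine partition, compares each piece with a periodic operator on enlarged and reduced spectral intervals, and passes to the limit in Riemann sums. Near $0$ it estimates the square of the operator under a specially chosen boundary condition. Here the first two stages are replaced by the integration of inequality (4) below and an elementary counting lemma. The third is replaced by a first-order estimate which does not involve $l_0'$.

2. Freezing the perturbation locally, and treating the two ends separately, are ideas of [11] and [10]. Oscillation methods for perturbed periodic problems, including slowly varying ones, are developed in [3], Chapter 5. Our auxiliary statements are variants of known results. They are credited where they appear and proved in full, and no result of [10] is used.

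3. The conditions on $l_0$ in (H) enter only in the proof of essential self-adjointness. Without them, the proof below gives the asymptotic formula for an arbitrary choice of self-adjoint extensions $h(c)$. This covers, for example, $l_0(\varrho)=\varrho^{-\beta}$ with $0<\beta<1$, which violates (H).

## 2 Rotation number and slowly varying Dirac systems.

Let $l$ be a continuous real-valued function and $\lambda\in\mathbb R$. Writing a non-trivial real solution of $(\tau+l\sigma_1)u=\lambda u$ as $u=R\,(\cos\vartheta,-\sin\vartheta)^T$ with $R>0$, we obtain the Prüfer equation

$$
\vartheta'=\lambda-q-m\cos2\vartheta+l\sin2\vartheta. \tag{1}
$$

The right-hand side is Lipschitz continuous and $\pi$-periodic in $\vartheta$. By uniqueness, the difference of two solutions is therefore either a constant multiple of $\pi$ or nowhere a multiple of $\pi$. In particular,

$$
\text{the difference of two solutions of (1) stays in a closed interval of length }\pi. \tag{2}
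$$

For constant $l$, the quasimomentum is

$$
k(\lambda,l)=\alpha\lim_{x\to\infty}\frac{\vartheta(x)}{x},
$$

in agreement with [10], Section 2. The existence of the limit is part of Lemma 1. If $l$ varies slowly, the angle grows at the mean of these rates.

**Theorem 2.** *Let $0<A<B<\infty$ and $\lambda\in\mathbb R$. For each $c>0$ let $\vartheta_c$ be any solution of* (1) *with $l(r)=l_0(r/c)$. Then*

$$
\lim_{c\to\infty}\frac{\vartheta_c(cB)-\vartheta_c(cA)}{c}=\frac1\alpha\int_A^Bk(\lambda,l_0(\varrho))\,d\varrho .
$$

This is an averaging principle of the kind known in the homogenisation of scalar differential equations ([7], [6]). We prove it by taking a moving average of the angle over many periods. Moving averages over one period were applied to critical coupling problems in [9] and [12]. The only preparation needed is Poincaré's estimate for the rotation number (cf. [4], Chapter 17).

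**Lemma 1.** *For constant $l$, the limit defining $k(\lambda,l)$ exists, is the same for all solutions $\vartheta$ of* (1)*, and is continuous in $l$. Moreover,*

$$
|\vartheta(x+n\alpha)-\vartheta(x)-n\,k(\lambda,l)|\le\pi\qquad(x\in\mathbb R,\ n\in\mathbb N). \tag{3}
$$

*Proof.* As $\vartheta(\cdot+n\alpha)$ also solves (1), all increments $\vartheta(x+n\alpha)-\vartheta(x)$ lie in one closed interval $I_n$ of length $\pi$, by (2). Adding consecutive increments, we see that all limit points of $\alpha\vartheta(x)/x$ as $x\to\infty$ lie in $I_n/n$. Since $n$ is arbitrary, the limit $k$ exists, and $nk\in I_n$, which gives (3). By (2), the limit does not depend on the solution. Finally, if $\vartheta(0)=0$, then $\vartheta(n\alpha)/n$ is continuous in $l$ and, by (3), tends to $k(\lambda,l)$ uniformly. $\square$

*Proof* of Theorem 2. On $[A,\infty)$ the function $l_0$ is bounded and uniformly continuous. Let $\omega$ be its modulus of continuity there, and set

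$$
M=|\lambda|+\|q\|_\infty+m+\sup_{[A,\infty)}|l_0|.
$$

Fix $n\in\mathbb N$ and write $T=n\alpha$, $\vartheta=\vartheta_c$.

Given $r\ge cA$, let $\varphi$ solve (1) with the constant $l=l_0(r/c)$ and with $\varphi(r)=\vartheta(r)$. On $[r,r+T]$ we have

$$
|(\vartheta-\varphi)'|\le2M|\vartheta-\varphi|+\omega(T/c),
$$

so $|\vartheta(r+T)-\varphi(r+T)|\le Te^{2MT}\omega(T/c)$ by Gronwall's inequality. This bound is independent of $r$, and is at most $\pi$ for large $c$. For such $c$, applying (3) to $\varphi$ gives

$$
|\vartheta(r+T)-\vartheta(r)-n\,k(\lambda,l_0(r/c))|\le2\pi\qquad(r\ge cA). \tag{4}
$$

Now integrate over $r\in[cA,cB]$ and divide by $cT$. Since

$$
\int_{cA}^{cB}\bigl(\vartheta(r+T)-\vartheta(r)\bigr)\,dr=\int_0^T\bigl(\vartheta(cB+s)-\vartheta(cA+s)\bigr)\,ds
$$

and $|\vartheta'|\le M$ on $[cA,\infty)$, the result is

$$
\left|\frac{\vartheta(cB)-\vartheta(cA)}{c}-\frac1\alpha\int_A^Bk(\lambda,l_0(\varrho))\,d\varrho\right|\le\frac{2\pi(B-A)}{T}+\frac{MT}{c}.
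$$

Let first $c\to\infty$ and then $n\to\infty$. $\square$

## 3 Proof of Theorem 1.

Fix $c>0$, and put $l(r)=l_0(r/c)$, $\lambda_0=(\lambda_1+\lambda_2)/2$ and $d=(\lambda_2-\lambda_1)/2$. For $0\le a<b\le\infty$, let $\nu(a,b)$ be the supremum of the dimensions of those subspaces of $C_0^\infty(a,b)^2$ whose non-zero elements satisfy

$$
\|(\tau(c)-\lambda_0)u\|<d\,\|u\|. \tag{5}
$$

Let $\vartheta_1,\vartheta_2$ be solutions of (1) on $(0,\infty)$ for $\lambda=\lambda_1,\lambda_2$, respectively, and set $\Delta=\vartheta_2-\vartheta_1$.

Part a) of the following lemma is a form of Glazman's variational principle [5]. Together with part b), it amounts to a version of Weidmann's oscillation theorem [14]; an exact count is given in [13].

**Lemma 2.**

a) *Let $S$ be a self-adjoint extension of $\tau(c)$ on $C_0^\infty(a,b)^2$, and $E$ its spectral subspace for $(\lambda_1,\lambda_2)$. Then $\nu(a,b)\le\dim E\le\nu(a,b)+2$.*

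b) *If $0<a<b<\infty$, then $|\Delta(b)-\Delta(a)-\pi\nu(a,b)|\le5\pi$.*

*Proof.* a) By the spectral theorem, (5) holds on $E\setminus\{0\}$ and fails everywhere on $D(S)\cap E^\perp$. So the projection onto $E$ is injective on each subspace admitted in the definition of $\nu$, and $\nu(a,b)\le\dim E$.

Conversely, the closure $S_0$ of $\tau(c)$ on $C_0^\infty(a,b)^2$ has deficiency indices at most $2$, since $\tau(c)u=\pm iu$ has only two independent solutions. Hence $D(S_0)$ has codimension at most $2$ in $D(S)$, and $E\cap D(S_0)$ has codimension at most $2$ in $E$. Take a finite-dimensional subspace of $E\cap D(S_0)$ and approximate a basis by test functions in the graph norm. By compactness of the unit sphere, a sufficiently close approximation preserves both the dimension and the strict inequality (5). Thus $\dim E\le\nu(a,b)+2$.

b) Let $S$ be given by the boundary conditions $u_2(a)=u_2(b)=0$. This regular problem is self-adjoint, with purely discrete, simple spectrum [15]. If $\vartheta(\cdot,\lambda)$ is the solution of (1) vanishing at $a$, the eigenvalues are the $\lambda$ for which $\vartheta(b,\lambda)\in\pi\mathbb Z$.

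The derivative $y=\partial\vartheta/\partial\lambda$ solves a linear equation $y'=1+gy$ with $y(a)=0$, so $\vartheta(b,\lambda)$ is continuous and strictly increasing in $\lambda$. Consequently

$$
|\vartheta(b,\lambda_2)-\vartheta(b,\lambda_1)-\pi\dim E|\le\pi .
$$

By (2), $\vartheta(b,\lambda_j)$ differs from $\vartheta_j(b)-\vartheta_j(a)$ by at most $\pi$ for $j=1,2$. Part a) completes the estimate. $\square$

After settling self-adjointness, we shall show that $\nu$ vanishes near both end-points. Lemma 2 then expresses $N(c)$ by the increment of $\Delta$ over the interval between them, and Theorem 2 evaluates this increment.

*Proof* of Theorem 1. By (H) there is $C>0$ such that $|(1/l_0)'|\le C$ near $0$. As $1/l_0\to0$ at $0$, it follows that $l_0(\varrho)\ge1/(C\varrho)$ for small $\varrho$. Hence, if $c\ge C$, then $l(r)\ge1/r$ for small $r$.

We use Weyl's criterion ([15], Chapter 5): a real Dirac expression is essentially self-adjoint on its minimal domain if, for each end-point, its homogeneous equation has a solution which is not square-integrable near that end-point. As in [10], we may omit the bounded symmetric term $m\sigma_3+q$. The remaining equation $-i\sigma_2u'+l\sigma_1u=0$ has the solutions

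$$
(w,0)^T,\qquad(0,1/w)^T,\qquad\text{where }\ w(r)=\exp\int_r^1l .
$$

Near $0$, $w(r)$ is bounded below by a positive multiple of $1/r$, so the first solution is not square-integrable there. Since $w^2+w^{-2}\ge2$, the two are not both square-integrable at $\infty$. Thus $\tau(c)$ is essentially self-adjoint for $c\ge C$.

Next set

$$
L=d+m+\|q\|_\infty+|\lambda_0|,\qquad\delta=\operatorname{dist}(\lambda_0,\sigma(h))-d>0,
$$

and choose $0<A<B<\infty$, independent of $c$, such that $l_0\ge L$ on $(0,A]$ and $|l_0|\le\delta$ on $[B,\infty)$.

Let $u\in C_0^\infty(0,cA)^2$. Since $\sigma_1(-i\sigma_2)=\sigma_3$ and $\operatorname{Re}\langle\sigma_3u',u\rangle=0$,

$$
\begin{aligned}
\|(\tau(c)-\lambda_0)u\|\,\|u\|&\ge\operatorname{Re}\langle\sigma_1(\tau(c)-\lambda_0)u,u\rangle\\
&=\langle lu,u\rangle+\operatorname{Re}\langle\sigma_1(m\sigma_3+q-\lambda_0)u,u\rangle\ \ge\ d\,\|u\|^2 .
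\end{aligned}
$$

If instead $u\in C_0^\infty(cB,\infty)^2$, then, extending $u$ by $0$ to the real line,

$$
\|(\tau(c)-\lambda_0)u\|\ge\|(h-\lambda_0)u\|-\delta\|u\|\ge d\,\|u\| .
$$

Therefore $\nu(a,cA)=\nu(cB,b)=0$ whenever $0<a<cA$ and $cB<b<\infty$. Applying Lemma 2 b) to $(a,b)$, $(a,cA)$ and $(cB,b)$, we obtain

$$
|\Delta(cB)-\Delta(cA)-\pi\nu(a,b)|\le15\pi .
$$

Every finite-dimensional space of test functions is supported in some such $(a,b)$. Hence $\nu(0,\infty)=\sup\nu(a,b)$ satisfies the same inequality, and in particular is finite.

The eigenvalues of $h(c)$ are simple, because the Wronskian of two eigenfunctions for the same eigenvalue is constant and integrable over $(0,\infty)$, hence zero. So Lemma 2 a), with allowance for possible eigenvalues at $\lambda_1$ and $\lambda_2$, gives $\nu(0,\infty)\le N(c)\le\nu(0,\infty)+4$. Thus

$$
\left|N(c)-\frac{\Delta(cB)-\Delta(cA)}{\pi}\right|\le19 ,
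$$

and Theorem 2, applied to $\vartheta_1$ and $\vartheta_2$, yields

$$
\lim_{c\to\infty}\frac{N(c)}{c}=\frac1{\alpha\pi}\int_A^B\bigl(k(\lambda_2,l_0(\varrho))-k(\lambda_1,l_0(\varrho))\bigr)\,d\varrho .
$$

We are free to decrease $A$ and to increase $B$, and the left-hand side depends on neither. The integrand, which is continuous by Lemma 1, must therefore vanish outside $[A,B]$, and the integral may be taken over $(0,\infty)$. $\square$

## References.

1. Alama S., Deift P.A., Hempel R. Eigenvalue branches of the Schrödinger operator $H-\lambda W$ in a gap of $\sigma(H)$. *Commun. Math. Phys.* **121** (1989) 291–321

2. Birman M.Sh. Discrete spectrum in the gaps of a continuous one for perturbations with large coupling constant. *Adv. Sov. Math.* **7** (1991) 57–73

3. Brown B.M., Eastham M.S.P., Schmidt K.M. *Periodic differential operators.* Birkhäuser, Basel 2013

4. Coddington E.A., Levinson N. *Theory of ordinary differential equations.* McGraw-Hill, New York 1955

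5. Glazman I.M. *Direct methods of qualitative spectral analysis of singular differential operators.* Israel Program for Scientific Translations, Jerusalem 1965

6. Ibrahim H., Monneau R. On the rate of convergence in periodic homogenization of scalar first-order ordinary differential equations. arXiv:0903.1437

7. Piccinini L.C. Homogeneization problems for ordinary differential equations. *Rend. Circ. Mat. Palermo (2)* **27** (1978) 95–112

8. Schmidt K.M. On the essential spectrum of Dirac operators with spherically symmetric potentials. *Math. Ann.* **297** (1993) 117–131

9. Schmidt K.M. Critical coupling constants and eigenvalue asymptotics of perturbed periodic Sturm-Liouville operators. *Commun. Math. Phys.* **211** (2000) 465–485

10. Schmidt K.M. Eigenvalue asymptotics of perturbed periodic Dirac systems in the slow-decay limit. *Proc. Amer. Math. Soc.* **131** (2003) 1205–1214; arXiv:math/0111115

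11. Sobolev A.V. Weyl asymptotics for the discrete spectrum of the perturbed Hill operator. *Adv. Sov. Math.* **7** (1991) 159–178

12. Stadler R., Teschl G. Relative oscillation theory for Dirac operators. *J. Math. Anal. Appl.* **371** (2010) 638–648

13. Teschl G. Renormalized oscillation theory for Dirac operators. *Proc. Amer. Math. Soc.* **126** (1998) 1685–1695

14. Weidmann J. Oszillationsmethoden für Systeme gewöhnlicher Differentialgleichungen. *Math. Z.* **119** (1971) 349–373

15. Weidmann J. *Spectral theory of ordinary differential operators.* Lect. Notes in Math. **1258**, Springer, Berlin 1987
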